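\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Prob}[theorem]{Question}

\newcommand{\PG}{\mathcal{P}}
\newcommand{\DPG}{\vec{\mathcal{P}}}
\newcommand{\NN}{\mathtt{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Saturated sets in power graphs and almost linear reconstruction of directed power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a set $R$ of vertices of a graph saturated if every vertex has the same degree, and the same closed neighbourhood inside $R$, as some member of $R$. Using congruences for degrees, we prove that in the power graph of a finite group any saturated set reveals the closed twin classes. We deduce that the directed power graph of a group of order $n$ can be reconstructed from the power graph deterministically in time $n^{1+o(1)}$, although the input may have $\Theta(n^2)$ edges. The exponent is optimal. If only the isomorphism type is required, we obtain time $O(n\log n\,(\log\log n)^3)$ with randomization, and deterministic time $O(n\log\log n)$ from the enhanced power graph.
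\end{abstract}

\section{Introduction}

Kelarev and Quinn \cite{KQ} attached to a group $G$ its directed power graph $\DPG(G)$, in which an arc goes from each element to each of its other powers. Forgetting the directions gives the power graph $\PG(G)$ of Chakrabarty, Ghosh and Sen \cite{CGS}. A close relative is the enhanced power graph $\mathcal{E}(G)$, in which two elements are joined when they lie in a common cyclic subgroup. Our groups are finite; for infinite groups see \cite{Z}.

Cameron \cite{C2} showed that $\PG(G)$ determines $\DPG(G)$ up to isomorphism, and Zahirovi\'c, Bo\v{s}njak and Madar\'asz \cite{ZBM} showed the same for $\mathcal{E}(G)$. Cameron later asked for simple algorithms performing these reconstructions \cite[Question 2]{C22}. Bubboloni and Pinzauti \cite{BP} repaired a gap in \cite{C2} and proved, as their main theorem, that a digraph isomorphic to $\DPG(G)$ can be constructed from $\PG(G)$ with no access to $G$. Their procedure takes polynomial time. Das, Ghosh and Kumar \cite{DGK} gave polynomial time algorithms starting from either $\PG(G)$ or $\mathcal{E}(G)$. For related constructions involving the poset of cyclic subgroups, see \cite{MSN}. To our knowledge polynomial time is the best bound on record, and no algorithm has been shown to finish in less time than it takes to read the graph.

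That time can be quadratic in $n=|G|$. The answer, on the other hand, always has a \emph{compact form} of size $O(n)$, which records the sets of generators of the cyclic subgroups and the inclusions between those subgroups. We show that the work can be made almost proportional to the size of the answer. Let $\tau(k)$ be the number of divisors of $k$, and put
\[
T(G)=\sum_{x\in G}\tau(o(x)).
\]
The input consists of the degrees and the unsorted adjacency arrays of the graph (see Section~\ref{notation}).

\begin{main}
There is a deterministic algorithm which, given the power graph $\Gamma$ of an unknown group $G$, computes in time $O(T(G))$ a compact form of a digraph that is isomorphic to $\DPG(G)$ and has $\Gamma$ as its underlying graph. If $\Gamma$ has $n$ vertices and $m$ edges, then
\[
T(G)\le \min\{\,n+2m,\ n\,\tau(n)\,\}.
\]
In particular, the running time is at most linear in the size of the input and at most $n^{1+O(1/\log\log n)}$.
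\end{main}

The time is $O(n)$ for groups of bounded exponent and $O(n\log n)$ for $p$-groups. No algorithm can look at only $o(n)$ entries of the input (Proposition~\ref{lower}), so the exponent $1$ is optimal. Reconstruction as defined in \cite{BP} asks only for a digraph isomorphic to $\DPG(G)$. For that task we have sharper bounds.

\begin{theorem}\label{fast}
Let $G$ be an unknown group of order $n$. A compact form of a digraph isomorphic to $\DPG(G)$ can be computed
\begin{enumerate}
\item[$(i)$] from $\mathcal{E}(G)$, deterministically, in time $O(n\log\log n)$;
\item[$(ii)$] from $\PG(G)$, by a randomized algorithm that succeeds with probability at least $1-1/n$, in time $O(n\log n\,(\log\log n)^3)$.
\end{enumerate}
\end{theorem}

As in \cite{C2,BP}, the Main Theorem rests on the closed twin classes. The difficulty is to find them while leaving most neighbourhoods unread, since adjacent vertices of equal degree need not be twins. In Section~\ref{sat} we describe a greedy procedure that reads at most one neighbourhood per class. On general graphs it may stop with a wrong partition. Our central result, Theorem~\ref{rigid}, says that this never happens on a power graph.

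To direct the edges we then use a single numerical weight. It combines the comparison of class sizes, due to Cameron \cite{C2} and to Feng, Ma and Wang \cite{FMW}, with the parity of the degree. With this weight the critical classes of \cite{BP} need no separate treatment.

\section{Notation and basic facts}\label{notation}

Let $\Gamma=(V,E)$ be a graph. We write $N[x]$ for the closed neighbourhood of $x$, and set $d(x)=|N[x]|$, which is the degree plus one. The notation $x\sim y$ means $x\in N[y]$, so that $\sim$ is reflexive. Vertices with the same closed neighbourhood are \emph{twins}, and the classes of twins are the \emph{$\NN$-classes}. The set of \emph{star vertices}, those with $N[x]=V$, is $\mathcal{S}$. A permutation of $V$ preserving every $\NN$-class is an automorphism of $\Gamma$ (see \cite[Section 2]{BP}).

For elements of a group, $x\preceq y$ means $\gen{x}\le\gen{y}$, and $x\prec y$ means $\gen{x}<\gen{y}$. Thus $x\sim y$ in $\PG(G)$ exactly when $x\preceq y$ or $y\preceq x$. A \emph{$\diamond$-class} is the set of generators of a cyclic subgroup. Every $\NN$-class of $\PG(G)$ is a union of $\diamond$-classes.

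Let $\phi$ be Euler's function. If $a$ is a proper divisor of $b$, then $\phi(a)\mid\phi(b)$, and $\phi(b)\ge2\phi(a)$ unless $a$ is odd and $b=2a$. We use the elementary inequalities $k/\phi(k)\le\tau(k)\le2\phi(k)$ and $\tau(k)\le2\sqrt{k}$. We also use the estimates \cite[Theorems 317 and 328]{HW}
\[
\tau(n)\le n^{O(1/\log\log n)},\qquad
\lambda:=\max_{k\le n}\frac{k}{\phi(k)}=O(\log\log n).
\]

A \emph{compact form} consists of a partition of $V$ into \emph{blocks} and a list of ordered pairs of distinct blocks. It represents the digraph in which $(x,y)$, for $x\ne y$, is an arc when $x$ and $y$ lie in one block or their blocks form a listed pair. The $\diamond$-classes give a compact form of $\DPG(G)$. Its number of pairs is
\begin{equation}\label{pairs}
\sum_H(\tau(|H|)-1)<2\sum_H\phi(|H|)=2n,
\end{equation}
where $H$ runs over the cyclic subgroups.

We work on a random access machine with words of $O(\log n)$ bits. The vertices are numbered arbitrarily, and each comes with its degree and an array of its neighbours in arbitrary order. A \emph{probe} reads one degree or one array entry. Randomized algorithms may draw a uniform integer from a given range in one step.

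Two standard tools are needed. A sieve tabulates $\phi(k)$ and the least prime factor of $k$, for all $k\le n$, in time $O(n)$. Partition refinement \cite{PT} splits every part $P$ of a partition into the nonempty sets among $P\cap X$ and $P\setminus X$ in total time $O(|X|)$.

\section{Saturated sets in graphs}\label{sat}

In this section $\Gamma=(V,E)$ is an arbitrary finite graph.

\begin{definition}
Let $R\subseteq V$. Two vertices $x,y$ lie in the same \emph{$R$-cell} if $d(x)=d(y)$ and $N[x]\cap R=N[y]\cap R$. The set $R$ is \emph{saturated} if it meets every $R$-cell.
\end{definition}

Twins always lie in the same $R$-cell.

\begin{prop}\label{greedy}
A saturated set $R$ meeting each $\NN$-class at most once can be computed, together with its cells, in time $O(|V|+\sum_{x\in R}d(x))$.
\end{prop}

\begin{proof}
Start with $R=\varnothing$, whose cells are found by bucket sorting the degrees. While some cell contains no member of $R$, choose a vertex $x$ in it, add $x$ to $R$, read $N[x]$ and refine the partition by $N[x]$. The parts are then the cells of the new set $R$.

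Each cell contains at most one member of $R$, which we store with the cell. Hence the list of cells missing $R$ can be updated in constant time per split, and the step costs $O(d(x))$. A twin of a member of $R$ is never chosen, and the final set is saturated.
\end{proof}

Given a saturated set $R$, choose one member of $R$ in each cell, and let $r(x)$ be the member chosen in the cell of $x$. We call $x$ \emph{masked} if $N[x]\ne N[r(x)]$. If no vertex is masked, then the $R$-cells are the $\NN$-classes.

\begin{lemma}\label{mask}
For all $x,y\in V$ the following facts hold:
\begin{enumerate}
\item[$(i)$] The conditions $x\sim r(y)$, $r(x)\sim r(y)$ and $r(x)\sim y$ are equivalent. In particular, $x\sim r(x)$.
\item[$(ii)$] If $x$ is masked, then neither of $N[x]$ and $N[r(x)]$ contains the other.
\item[$(iii)$] If $y$ lies in exactly one of $N[x]$ and $N[r(x)]$, then $y$ is masked.
\end{enumerate}
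\end{lemma}

\begin{proof}
$(i)$ We have $r(y)\in R$ and $N[x]\cap R=N[r(x)]\cap R$, which gives the first equivalence. The second is symmetric.

$(ii)$ The two sets are distinct and have the same size.

$(iii)$ By $(i)$, $x$ lies in exactly one of $N[y]$ and $N[r(y)]$.
\end{proof}

\begin{example}
Masked vertices do occur. Take complete graphs on $\{1,2,3,4\}$ and $\{5,6,7,8\}$, and replace the edges $\{3,4\},\{7,8\}$ by $\{3,7\},\{4,8\}$. The set $R=\{1,5\}$ is saturated, and $1$ and $3$ lie in the same cell without being twins.
\end{example}

\section{Preliminary results on power graphs}

From now on, neighbourhoods are taken in $\PG(G)$ unless we say otherwise.

\begin{lemma}[see \cite{BP}]\label{nested}
If $x\preceq y$ and $o(y)$ is a prime power, then $N[y]\subseteq N[x]$.
\end{lemma}

\begin{proof}
An element $z\in N[y]$ either satisfies $x\preceq y\preceq z$, or lies with $x$ in $\gen{y}$, whose subgroups form a chain.
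\end{proof}

The next lemma contains the arithmetic that we need. Its second part is a fixed point count of a classical kind.

\begin{lemma}\label{cong}
\begin{enumerate}
\item[$(i)$] If $x\neq1$, then $d(x)\equiv o(x)$ both modulo $\phi(o(x))$ and modulo $2$.
\item[$(ii)$] Let $z$ have prime order $p$, and let $q$ be a prime dividing $|C_G(z)|$. Then $d(z)\equiv1\pmod q$ if and only if $q\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $d(x)=o(x)+\sum_H\phi(|H|)$, where $H$ runs over the cyclic subgroups properly containing $\gen{x}$. Each $\phi(|H|)$ is divisible by $\phi(o(x))$, and is even because $|H|\ge4$.

$(ii)$ Put $C=C_G(z)$ and $F=\{y\in G: z\preceq y\}$, so that $d(z)-1=|F|$. An element lies in $F$ exactly when its $p$-part does. The set $F$ is contained in $C$ and is invariant under conjugation by $C$. Hence, for every $q$-subgroup $Q$ of $C$,
\[
|F|\equiv|F\cap C_C(Q)|\pmod q.
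\]

Suppose that $q\ne p$, and take $Q$ of order $q$. Multiplying an element of $C_C(Q)$ by an element of $Q$ does not change its $p$-part. So $F\cap C_C(Q)$ is a union of cosets of $Q$, and $q$ divides $|F|$.

Suppose that $q=p$, and take for $Q$ a Sylow $p$-subgroup of $C$. Then $z\in Z(Q)$, and $Z(Q)$ is a central Sylow $p$-subgroup of $C_C(Q)$. By Burnside's normal complement theorem, $C_C(Q)=Z(Q)\times K$ with $p\nmid|K|$. Thus $|F\cap C_C(Q)|=|F\cap Z(Q)|\,|K|$. The set $F\cap Z(Q)$ consists of the $p-1$ generators of $\gen{z}$ and of $\diamond$-classes of elements of order at least $p^2$, whose sizes are multiples of $p$. Therefore $|F|\equiv-|K|\not\equiv0\pmod p$.
\end{proof}

\section{$\NN$-classes in power graphs}

\subsection{Saturated sets}

\begin{theorem}\label{rigid}
If $R$ is a saturated set in $\PG(G)$, then the $R$-cells are the $\NN$-classes.
\end{theorem}

\begin{proof}
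Assume, for a contradiction, that some vertex is masked. By Lemmas \ref{mask} and \ref{nested}, every masked $x$ has the following property:
\begin{quote}
$(*)$ the subgroups $\gen{x}$ and $\gen{r(x)}$ are nontrivial, one properly contains the other, and the larger does not have prime power order.
\end{quote}
In particular, a masked $x$ of prime power order satisfies $x\prec r(x)$.

\begin{claim}\label{c1}
Some element of prime order is masked.
\end{claim}

Let $x$ be masked, and write $\{x,r(x)\}=\{u,v\}$ with $u\prec v$. If $u$ is a $p$-element, take $w\in\gen{v}$ of prime order different from $p$. Then $w\sim v$ and $w\not\sim u$, so $w$ is masked by Lemma \ref{mask}$(iii)$.

If $o(u)$ is not a prime power, take $w\in\gen{v}\setminus\gen{u}$ of prime power order. Again $w\sim v$ and $w\not\sim u$, so $w$ is masked. Since $w\prec r(w)$, the previous case applies with $w$ in place of $x$.

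\begin{claim}\label{c2}
Let $z$ be masked and of prime order $p$, and let $1\ne w\in\gen{r(z)}$ have order coprime to $p$. Then $w$ is masked, $z\preceq r(w)$ and $w\preceq r(w)$.
\end{claim}

We have $w\sim r(z)$ and $w\not\sim z$, so $w$ is masked, and $r(w)\ne1$ by $(*)$. Lemma \ref{mask}$(i)$ gives $r(w)\sim z$. As $z$ has prime order, $z\preceq r(w)$. Finally $w\sim r(w)$, and $r(w)\preceq w$ is impossible because it would give $z\preceq w$.

\begin{claim}\label{c3}
Let $z$ be masked and of prime order $p$, and let $z'\in\gen{r(z)}$ have prime order $q\ne p$. Then $\gen{r(z)}$ and $\gen{r(z')}$ have the same subgroups of prime order.
\end{claim}

By Claim \ref{c2}, $z'$ is masked and $z\in\gen{r(z')}$. The hypotheses are thus symmetric in $z$ and $z'$, and one inclusion suffices. Let $w$ generate the largest subgroup of $\gen{r(z')}$ of order coprime to $q$. Then $z\preceq w$, and Claim \ref{c2} applied to $z'$ and $w$ gives $w\preceq r(w)$. Hence $z\sim r(w)$, and so $r(z)\sim w$ by Lemma \ref{mask}$(i)$. Since $q$ divides $o(r(z))$ and not $o(w)$, we get $w\preceq r(z)$. A subgroup of prime order of $\gen{r(z')}$ equals $\gen{z'}$ or lies in $\gen{w}$, so it lies in $\gen{r(z)}$. This proves the claim.

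\medskip
Now fix a masked element $z$ of prime order $p$. Let $\pi$ be the set of primes dividing $o(r(z))$, and let $k$ be their product. By $(*)$, $p\in\pi$ and $|\pi|\ge2$. For $q\in\pi$ choose $z_q\in\gen{r(z)}$ of order $q$, with $z_p=z$, and put $h_q=r(z_q)$. By Claim \ref{c3}, the prime divisors of $o(h_q)$ are exactly the members of $\pi$, and $\gen{h_q}$ contains the subgroup $D=\gen{z_s:s\in\pi}$ of order $k$.

Let $q,s\in\pi$ be distinct. Since $z_s$ centralizes $z_q$, Lemma \ref{cong}$(ii)$ gives
\begin{equation}\label{one}
d(h_q)=d(z_q)\equiv1\pmod s,\qquad d(h_s)=d(z_s)\not\equiv1\pmod s.
\end{equation}
If $s^2$ divided $o(h_q)$, then $s$ would divide both $o(h_q)$ and $\phi(o(h_q))$. It would then divide $d(h_q)$ by Lemma \ref{cong}$(i)$, contrary to \eqref{one}. Hence, for every $q\in\pi$,
\[
o(h_q)=k\,q^{a_q}\quad\text{for some }a_q\ge0.
\]

Again let $q,s\in\pi$ be distinct. From $z_s\sim h_q$ and Lemma \ref{mask}$(i)$ we get $h_s\sim h_q$. So one of $o(h_q),o(h_s)$ divides the other, and at least one of $a_q,a_s$ is zero. They are not both zero, for then $\gen{h_q}=D=\gen{h_s}$ and $d(h_q)=d(h_s)$, contrary to \eqref{one}. Thus exactly one exponent vanishes in every pair, which forces $|\pi|=2$.

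Write $\pi=\{p,q\}$. As $p-1$ divides both $\phi(o(z_p))$ and $\phi(o(h_p))$, Lemma \ref{cong}$(i)$ yields
\[
1\equiv p\equiv d(z_p)=d(h_p)\equiv p^{1+a_p}q\equiv q\pmod{p-1}.
\]
So $p-1$ divides $q-1$. The same computation with $z_q$ shows that $q-1$ divides $p-1$. Hence $p=q$, a contradiction.
\end{proof}

\subsection{The weight of a class}

A \emph{proper class} is a nonempty set $C\setminus\{1\}$, where $C$ is an $\NN$-class. A \emph{root} of a proper class is an element of maximum order in it. The following description is due to Cameron \cite[Propositions 4 and 5]{C2}. We use it in the corrected form given in \cite[Sections 4 and 5]{BP}, where $s=0$ is allowed.

\begin{prop}\label{types}
A proper class $X$ with root $y$ is of one of two types:
\begin{itemize}
\item \emph{plain}: $X$ is a single $\diamond$-class;
\item \emph{compound}: $o(y)=p^r$ for a prime $p$, and $X=\{z\in\gen{y}:o(z)>p^s\}$ for some $s$ with $0\le s\le r-2$.
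\end{itemize}
\end{prop}

This includes $X=\mathcal{S}\setminus\{1\}$. By the cited results, that set, if nonempty, consists of the nontrivial elements of a cyclic $p$-group $G$, of the generators of a cyclic group $G$, or of the involution of a generalized quaternion $2$-group $G$.

In the compound case we also have
\begin{equation}\label{ponly}
N[y]\text{ consists of $p$-elements.}
\end{equation}
Indeed, suppose that $y\prec v$ and that a prime $q\ne p$ divides $o(v)$. An element of order $p^{r-1}q$ in $\gen{v}$ is then joined to $y^p\in X$ and not to $y$, which is impossible.

\begin{definition}
Let $X$ be a proper class, and let $d(X)$ be the common value of $d$ on $X$. The \emph{weight} of $X$ is
\[
\omega(X)=\begin{cases}|X|&\text{if $d(X)$ is odd,}\\ 2|X|&\text{if $d(X)$ is even.}\end{cases}
\]
\end{definition}

The next result is a variant of \cite[Lemma 3.5]{FMW}, in which the parity factor removes the case of equality.

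\begin{prop}\label{weight}
Let $X\ne Y$ be proper classes, and let $x\in X$ and $y\in Y$ satisfy $x\prec y$. Then $\omega(X)<\omega(Y)$. If $X$ is plain, then $2\omega(X)\le\omega(Y)$.
\end{prop}

\begin{proof}
By Lemma \ref{cong}$(i)$, $d(X)$ and $d(Y)$ have the parities of $o(x)$ and $o(y)$.

Let $X$ be plain, so that $|X|=\phi(o(x))$, while $|Y|\ge\phi(o(y))$. If $o(x)$ and $o(y)$ have the same parity, then $|Y|\ge2|X|$. Otherwise $o(x)$ is odd and $o(y)$ is even, and $\omega(Y)=2|Y|\ge2|X|=2\omega(X)$.

Let $X$ be compound, with root $x_0$ of order $p^r$. Then $y\sim x_0$. If $y\preceq x_0$, then $o(y)>o(x)$ would give $y\in X$. Hence $x_0\prec y$, and $y$ is a $p$-element by \eqref{ponly}. The parities agree, and $|Y|\ge\phi(p^{r+1})\ge p^r>|X|$.
\end{proof}

Between two distinct proper classes there are either all possible edges or none. In the first case we say that the classes are \emph{joined}. By Proposition \ref{weight}, joined classes have different weights, and every arc between them goes from the heavier to the lighter. Put
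\[
b(X)=1+|X|+\sum\{\,|Y| : Y\text{ is joined to }X\text{ and }\omega(Y)<\omega(X)\,\}.
\]

\begin{corollary}\label{root}
If $y$ is a root of the proper class $X$, then $o(y)=b(X)$. The class $X$ is plain if and only if $|X|=\phi(b(X))$.
\end{corollary}

\begin{proof}
We have $X\subseteq\gen{y}$ by Proposition \ref{types}. An element outside $X\cup\{1\}$ is a power of $y$ exactly when its class is joined to $X$ and is lighter. So $b(X)=|\gen{y}|$. In the compound case, $|X|=p^r-p^s>\phi(p^r)$.
\end{proof}

\section{The reconstruction of the directed power graph}

\subsection{The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Compute a saturated set $R$ by Proposition \ref{greedy}. By Theorem \ref{rigid}, its cells are the $\NN$-classes.

Choose any vertex $e$ with $d(e)=n$. Exchanging $e$ with the identity is an automorphism of $\Gamma$. After transporting the group law along it, we may assume that $e=1$. We now know the proper classes and their weights. Each proper class $X$ has a twin in $R$, and by scanning the neighbourhood of that vertex we list the lighter classes joined to $X$ and compute $b(X)$.

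We form labelled blocks as follows; the arbitrary splitting of compound classes is taken from \cite{C2,BP}.
\begin{itemize}
\item The set $\{e\}$ is a block with label $1$.
\item If $|X|=\phi(b(X))$, then $X$ is a block with label $b(X)$.
\item Otherwise, write $b(X)=p^r$ and $|X|=p^r-p^s$. Split $X$ arbitrarily into blocks of size $\phi(p^i)$ and label $p^i$, for $s<i\le r$.
\end{itemize}
For each block $B$ in a proper class $X$, list the pair $(B,B')$ whenever $B'$ is $\{e\}$, or a block of $X$ with smaller label, or a block of a lighter class joined to $X$. Let $\vec\Gamma$ be the digraph so represented.

By Proposition \ref{types} and Corollary \ref{root}, there is a permutation $\psi$ that preserves every proper class and maps each block onto a $\diamond$-class whose elements have the label as their order. Applied to the $\diamond$-classes, the rule above gives exactly the arcs of $\DPG(G)$. This follows from Proposition \ref{types} inside a class, and from Proposition \ref{weight} between classes. Hence $\psi$ is an isomorphism from $\vec\Gamma$ to $\DPG(G)$. Since $\psi$ is an automorphism of $\Gamma$, the underlying graph of $\vec\Gamma$ is $\Gamma$.

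By \eqref{pairs}, fewer than $2n$ pairs are listed. The total time is therefore $O(n+\sum_{x\in R}d(x))$. The set $R$ contains at most one generator of each cyclic subgroup $H$, so
\begin{align*}
\sum_{x\in R}d(x)&\le\sum_H\bigl(|H|+|\{y\in G:H<\gen{y}\}|\bigr)\\
&=\sum_{y\in G}\left(\frac{o(y)}{\phi(o(y))}+\tau(o(y))-1\right)\le2T(G).
\end{align*}
As $n\le T(G)$, the time is $O(T(G))$. Finally, $\tau(o(y))\le o(y)\le d(y)$ gives $T(G)\le n+2m$, and $o(y)\mid n$ gives $T(G)\le n\,\tau(n)$.
\end{proof}

We next show that a linear number of probes is unavoidable. The groups used are $p$-groups, for which $\mathcal{E}(G)=\PG(G)$, so the bounds hold for both graphs.

\begin{prop}\label{lower}
Let $k\ge3$.
\begin{enumerate}
\item[$(i)$] For $n=3^k$, an algorithm that solves the task of the Main Theorem with probability greater than $1/3$ on every input needs at least $(n-3)/2$ probes in the worst case.
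\item[$(ii)$] For $n=2^k$, a deterministic algorithm that finds the isomorphism type of $\DPG(G)$ needs at least $n/2-1$ probes in the worst case.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ The graph $\PG(C_3^k)$ consists of a star vertex and a perfect matching on the other vertices. A correct output determines the matching. Fix the star vertex and its array, and choose the matching uniformly at random. A probe reveals at most one matching edge. After at most $(n-5)/2$ probes, at least four vertices remain whose partners are unknown. All matchings of these vertices are equally likely, and there are at least three. So the average probability of success is at most $1/3$.

$(ii)$ In $\PG(C_2^k)$ all vertices other than the identity have degree one. In $\PG(C_4\times C_2^{k-2})$ exactly $n/2-2$ vertices have degree one. Suppose that the algorithm makes at most $n/2-2$ probes on the first graph. Number the second graph so that the identity keeps its number and its array, and all other probed vertices have degree one. The algorithm receives the same answers, although the two directed power graphs are not isomorphic.
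\end{proof}

\subsection{Reconstruction from maximal cyclic subgroups}

Let $\MM$ be the set of maximal cyclic subgroups of $G$. These subgroups and their intersections also underlie the arguments of \cite{ZBM,DGK}; our concern is the cost. A generator $g$ of $M\in\MM$ lies in no other member of $\MM$, and $N[g]=M$ in both $\PG(G)$ and $\mathcal{E}(G)$. In particular,
\begin{equation}\label{mu}
\mu:=\sum_{M\in\MM}|M|\le\lambda\sum_{M\in\MM}\phi(|M|)\le\lambda n.
\end{equation}

\begin{prop}\label{fromM}
Given the members of $\MM$ as sets of vertices, one can compute a compact form of a digraph isomorphic to $\DPG(G)$ in time $O(\mu)$.
\end{prop}

\begin{proof}
Refine the trivial partition by all members of $\MM$, and call the resulting parts \emph{atoms}. Atoms are unions of $\diamond$-classes, so each $M\in\MM$ is a union of at most $\tau(|M|)$ atoms. We list the incidences between atoms and members of $\MM$ in time $O(\mu)$.

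For an atom $A$, let $I(A)$ be the intersection of the members of $\MM$ containing $A$, and let $c(A)=|I(A)|$. A member of $\MM$ contains $A$ exactly when it contains $I(A)$, so $I(A)$ determines $A$. Choose a member $M_A$ containing $A$. Since $M_A$ is cyclic,
\[
c(A)=\gcd\{\,|M_A\cap M| : A\subseteq M\in\MM\,\}.
\]
To compute these numbers, take each $M_0\in\MM$ in turn and mark its atoms. For each $A$ with $M_A=M_0$ and each $M\supseteq A$, add up the sizes of the marked atoms of $M$ and update the greatest common divisor. A given $M$ takes part in at most $\tau(|M|)$ such steps, each costing $O(\tau(|M|)+\log|M|)$. Since $\tau(k)\le2\sqrt k$, the total is $O(\mu)$.

Let $H\le M\in\MM$, and let $A_0$ be the atom containing the generators of $H$. For an atom $A\subseteq M$ we have
\[
|H|\text{ divides }c(A)\iff H\le I(A)\iff I(A_0)\le I(A).
\]
So $A_0$ is the unique atom of $M$ that minimizes $c(A)$ subject to $|H|$ dividing $c(A)$. We find it, for every divisor $|H|$ of $|M|$, in time $O(|M|+\tau(|M|)^2)=O(|M|)$. Doing this for all $M$ tells us the element orders $f$ that occur in each atom. Each occurs in one $\diamond$-class of that atom.

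Split each atom arbitrarily into blocks of size $\phi(f)$ and label $f$, one for each such order. For a block $B\subseteq A$, list the pairs $(B,B')$ such that $B'\subseteq M_A$ and the label of $B'$ properly divides that of $B$. This costs $O(\sum_M\tau(|M|)^2)=O(\mu)$. Some permutation preserves the atoms, hence all members of $\MM$, and maps each block onto the $\diamond$-class with the corresponding order. It is an isomorphism onto $\DPG(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
We may assume that $n\ge2$. By Proposition \ref{fromM} and \eqref{mu}, it is enough to find $\MM$ within the stated time. We find its members one at a time. As before, choose a star vertex and assume that it is the identity.

Let $W$ be the set of non-identity vertices lying in no member found so far. When $W$ is empty, all members have been found. Otherwise let $x\in W$ minimize $d$, and put $t=d(x)$. One initial bucket sort provides these vertices $x$ in total time $O(n)$. If $x\in M\in\MM$, then $M$ has not been found, so its generators lie in $W$. Hence
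\begin{equation}\label{tM}
t\le|M|\quad\text{whenever }x\in M\in\MM.
\end{equation}

$(i)$ Here $N$ and $d$ refer to $\mathcal{E}(G)$, and $N[x]$ is the union of the members of $\MM$ containing $x$. By \eqref{tM}, $N[x]$ is itself a new member of $\MM$, and we read it at a cost equal to its size. (Selection by least degree is also used in \cite{DGK}.) The total time is $O(\mu)$.

\smallskip
$(ii)$ Read $N[x]$ and put
\[
U=\{y\in N[x]\cap W: d(y)\le\lambda t\}.
\]
This is a union of proper classes. Let $\omega^*$ be the largest of their weights. If $x\in M\in\MM$, then $\phi(|M|)\le t$, so $|M|\le\lambda t$ and the generators of $M$ lie in $U$. Together with \eqref{tM}, this gives
\[
\omega^*\ge\phi(|M|)\ge t/\lambda\ge|U|/\lambda.
\]

\begin{claim}\label{c4}
Let $\mathcal{Y}$ be a set of proper classes in $U$ that contains all those of weight $\omega^*$ and none of weight at most $\omega^*/2$. A member of $\mathcal{Y}$ minimizing $d$ has its closed neighbourhood in $\MM$.
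\end{claim}

Suppose that some $Y\in\mathcal{Y}$, with root $y$, has $N[y]\notin\MM$; otherwise there is nothing to prove. Since $y\sim x$, some $M=\gen{g}\in\MM$ contains both $x$ and $y$. Then $g\in U\setminus Y$ and $y\prec g$. If $Y$ were plain, Proposition \ref{weight} would give $\omega(Y)\le\omega^*/2$. So $Y$ is compound, and $M$ is a $p$-group by \eqref{ponly}.

Lemma \ref{nested} and \eqref{tM} now give $N[x]=M$, so the class $X$ of $x$ contains $g$. Every other class in $U$ lies in $M$. It is therefore lighter than $X$, and its closed neighbourhood properly contains $M$. Hence $X$ belongs to $\mathcal{Y}$ and is its only member minimizing $d$. This proves the claim.

\smallskip
We obtain such a set $\mathcal{Y}$ by sampling. Draw $\ell=\lceil4800\,\lambda\ln n\rceil$ independent uniform vertices of $U$ and read their neighbourhoods. Group the samples by equality of neighbourhoods, refining the set of sample indices once for each vertex encountered. This takes time $O(\ell\lambda t)$. If a class $Y\subseteq U$ receives $k_Y$ samples, put
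\[
\hat\omega(Y)=\frac{k_Y|U|}{\ell}\cdot\frac{\omega(Y)}{|Y|}.
\]
The last factor is $1$ or $2$, and for sampled classes it is known from the degree.

Set $\alpha=\ell\omega^*/|U|\ge4800\ln n$. Each $k_Y$ is binomial with mean $\ell|Y|/|U|\le\alpha$. By the Chernoff bound, it differs from its mean by more than $\alpha/20$ with probability at most $2\exp(-\alpha/1200)\le2n^{-4}$. So, with probability at least $1-n^{-2}$, every class in $U$ satisfies $|\hat\omega(Y)-\omega(Y)|\le\omega^*/10$.

In that event the threshold $\frac34\max_Y\hat\omega(Y)$ lies strictly between $0.6\,\omega^*$ and $0.9\,\omega^*$. The classes whose estimate reaches the threshold have all been sampled, and they form a set $\mathcal{Y}$ as in Claim \ref{c4}. We thus find $y\in W$ with $N[y]\in\MM$.

This member is new, and its size is $d(y)\ge t$. The round therefore costs $O(\ell\lambda\,|N[y]|)$. There are at most $n$ rounds. With probability at least $1-1/n$ all of them succeed, and the total time is $O(\ell\lambda\mu)=O(\lambda^3n\log n)$. We halt the algorithm if it exceeds this bound.
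\end{proof}

\subsection{Examples of reconstruction}

\begin{example}
In $\PG(C_{12})$ the values of $d$ are as follows.
\[
\begin{array}{c|cccccc}
o(x)&1&2&3&4&6&12\\ \hline
d(x)&12&10&9&8&10&12
\end{array}
\]
The involution and the elements of order $6$ are joined and have the same degree, but they are not twins. They are separated as soon as the neighbourhood of an element of order $3$ or $4$ is read. The classes of elements of orders $3$ and $6$ both have size $2$. Their weights are $2$ and $4$, which gives the direction of the arcs between them.
\end{example}

\begin{example}
The dihedral groups $D_{30}$ and $D_{18}$, of orders $30$ and $18$, each have a class $X$ of size $8$ that is critical in the sense of \cite{BP}. In $D_{30}$ it is joined to lighter classes of sizes $2$ and $4$. So $b(X)=15$, and $X$ is plain because $\phi(15)=8$. In $D_{18}$ it is joined to no proper class. So $b(X)=9$, and $X$ is compound because $\phi(9)=6$. It splits into blocks of sizes $2$ and $6$.
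\end{example}

Our upper and lower bounds agree in the exponent, but a factor $n^{o(1)}$ remains between them.

\begin{Prob}
Can the task of the Main Theorem be carried out deterministically in time $O(n\log n)$, or even $O(n)$, for all groups?
\end{Prob}

\section{Appendix: the algorithm of the Main Theorem}

\begin{algorithmic}[1]
\Require the degrees and adjacency arrays of a power graph on $n$ vertices
\Ensure a compact form of the directed power graph
\State partition the vertices into cells by degree; $R\gets\varnothing$
\While{some cell misses $R$}
\State add a vertex $x$ of that cell to $R$, and refine all cells by $N[x]$
\EndWhile
\State remove one star vertex $e$ from its cell, and make $\{e\}$ a block
\State compute the weights of the nonempty cells
\For{each nonempty cell $X$}
\State list the lighter cells joined to $X$, and compute $b(X)$
\If{$|X|=\phi(b(X))$}
\State make $X$ a block
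\Else
\State write $b(X)=p^r$ and $|X|=p^r-p^s$
\State split $X$ into blocks of sizes $\phi(p^i)$, with labels $p^i$, for $s<i\le r$
\EndIf
\EndFor
\State pair each block of each cell $X$ with $\{e\}$, with the blocks of $X$ of smaller label, and with the blocks of the lighter cells joined to $X$
\end{algorithmic}

\end{document}
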